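\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The wall-crossing formula without a divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the general wall-crossing formula of Pascaleff and
Tonkonog, which deduces the equality of two disk potentials from the
non-vanishing of Floer cohomology in a Liouville subdomain. The proof uses
neither gradings nor the relative Fukaya category, and it replaces the
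Donaldson divisor by an integrality condition on the subdomain. We also show
that one clause of the original statement, allowing any divisor of degree two,
is false, and we compute the missing term in that case.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a closed monotone symplectic manifold, scaled so that
$[\omega]=c_1(X)$. Let $L\subset X$ be a monotone Lagrangian submanifold, so
that $\omega=\mu/2$ on $H_2(X,L)$, where $\mu$ is the Maslov index. Given a
$\C^*$-local system $\rho$ on $L$, the \emph{disk potential} of $\bL=(L,\rho)$
is the number
\[
W(\bL)=\sum_{\mu(\beta)=2}n_\beta\,\rho(\bd\beta),
\]
where $n_\beta$ counts the holomorphic disks in the class $\beta\in H_2(X,L)$
whose boundary passes through a generic point of $L$. As is usual when the
potential is defined, all Lagrangians are closed, connected, oriented and spin.
Homology has integer coefficients. The ground field $\C$ may be replaced by any
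other field.

Pascaleff and Tonkonog \cite{PT} showed that two potentials can be matched by a
Floer-theoretic computation in a small part of $X$. The purpose of this note is
to simplify their proof. Suppose that a Liouville domain $(U,\theta)$ is
symplectically embedded in $X$ with codimension zero. Define the
\emph{relative area} of a class $A\in H_2(X,U)$ by
\[
a(A)=\int_A\omega-\int_{\bd A}\theta,
\]
and call $U\subset X$ \emph{integral} if $a$ takes values in $\Z$.

\begin{theorem}[Wall-crossing for integral domains]\label{th:main}
Let $U\subset X$ be an integral Liouville domain, and let $\bL_i=(L_i,\rho_i)$,
$i=1,2$, be Lagrangians with local systems which are exact in $U$ and monotone
in $X$. If $HF^*_U(\bL_1,\bL_2)\neq0$, then $W(\bL_1)=W(\bL_2)$.
\end{theorem}

The formula in its original setting follows by elementary topology. Below, $K$
denotes the canonical bundle.

\begin{theorem}[General wall-crossing formula, {\cite[Theorem 1.1]{PT}}]
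\label{th:PT}
Let $D\subset X$ be a smooth symplectic divisor Poincar\'e dual to $dc_1(X)$,
$d\geq1$, and let $U\subset X\setminus D$ be a Liouville embedding. Let
$\bL_1,\bL_2$ be exact in $U$ and monotone in $X$, with $H_1(L_i)\to H_1(X)$
zero. Assume one of the following:
\begin{enumerate}
\item $d=1$;
\item $H_1(L_1)\oplus H_1(L_2)\to H_1(U)$ is onto;
\item $K_U$ has a trivialization $\zeta$ whose $d$th power is homotopic to the
restriction of the natural trivialization of $K_{X\setminus D}^{\otimes d}$.
\end{enumerate}
If $HF^*_U(\bL_1,\bL_2)\neq0$, then $W(\bL_1)=W(\bL_2)$.
\end{theorem}

\subsection{Remarks on the statements}

\begin{remark}
Theorem~\ref{th:PT} differs from the statement in \cite{PT} in two ways (we
refer throughout to the arXiv text). We have dropped the assumption
$c_1(U)=0$. We have also omitted the alternative $d=2$ from (1), because
\emph{the statement is false in that case}: two great circles in $S^2$ give a
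counterexample, see Example~\ref{ex:sphere}. Divisors of degree two are still
covered under (2) or (3), and Proposition~\ref{prop:two} treats an arbitrary
one. The applications in \cite{PT} use only $d=1$ and (2), and are unaffected.
\end{remark}

\begin{remark}
We shall see that (2) implies integrality whether or not a divisor exists. So
the mutation formula for tori in del Pezzo surfaces \cite[Section 4]{PT} does
not require the construction of a Donaldson divisor avoiding a Lagrangian
skeleton \cite[Section 3.3]{PT}.
\end{remark}

\subsection{Context: earlier proofs}

The proof in \cite{PT} goes from $X$ to $U$ by way of $X\setminus D$. It
develops fractional gradings on $X\setminus D$, sets up the curved relative
Fukaya category of $(X,D)$, uses the gradings to eliminate terms from its
curvature equation, and then passes from $X\setminus D$ to $U$ by a locality
theorem. Tonkonog \cite{To17} gave a second proof using symplectic cohomology
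and the Borman--Sheridan class, and describes the first as the easier one.
Chanda \cite{Ch} obtained wall-crossing formulas for local mutations by neck
stretching. Both of these works also use a divisor.

We go from $X$ to $U$ in one step, by sorting Floer strips according to their
relative area. A single pointwise inequality (Lemma~\ref{lem:pos}) takes the
place of both positivity of intersections with $D$ and the locality theorem,
and integrality takes the place of the gradings. The remaining input is Oh's
classical formula for the square of the Floer differential, on which \cite{PT}
also relies.

The ingredients have precedents. The last step, which reads Oh's formula as a
chain homotopy, is taken from \cite{PT}, where the approach through relative
Floer theory is credited to a suggestion of Seidel. The cut-off form in
Lemma~\ref{lem:pos} has been used to filter Hamiltonian Floer complexes by
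McLean \cite{McL} and Sun \cite[Section 3]{Sun}, and the lemma is a variant of
the integrated maximum principle \cite[Lemma 7.2]{AS}. Tonkonog observed in
\cite{To17} that (3) is a divisibility condition on the class of $D$, and
considered a related notion of monotone Liouville subdomain in \cite{To18}. Our
contribution is the observation that these ingredients are enough, together
with the correction for $d=2$.

\subsection{Outline of the paper}

Section~\ref{sec:floer} proves Theorem~\ref{th:main}. In
Section~\ref{sec:div} we deduce Theorem~\ref{th:PT} and then discuss the case
$d=2$.

\section{Floer theory relative to a Liouville domain}\label{sec:floer}

Let $U\subset X$ be a Liouville domain, not yet assumed integral, and let
$\bL_1,\bL_2$ be exact in $U$ and monotone in $X$. A Hamiltonian isotopy
supported in the interior of $U$ changes neither the potentials nor $HF^*_U$,
so we may assume that $L_1$ and $L_2$ are transverse.

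\subsection{Positivity of relative area}

The Liouville flow provides a collar $C=[1-\epsilon,1]\times\bd U\subset U$,
with first coordinate $r$, on which $\theta=r\cdot\theta|_{\bd U}$. Take it
disjoint from $L_1\cup L_2$. We call an $\omega$-compatible almost complex
structure $J$ on $X$ \emph{admissible} if $\theta\circ J=dr$ on $C$. This is the
usual contact type condition used to define $HF^*_U$; nothing is required away
from $C$.

Fix a path $(J_t)_{t\in[0,1]}$ of admissible structures. For
$x,y\in L_1\cap L_2$, a \emph{strip from $x$ to $y$} is a finite-area solution
$u\colon\R\times[0,1]\to X$ of
\[
\bd_su+J_t\,\bd_tu=0,\qquad u(s,0)\in L_1,\qquad u(s,1)\in L_2,
\]
which tends to $x$ as $s\to-\infty$ and to $y$ as $s\to+\infty$. It defines a
class in $H_2(X,U)$, and so has a relative area $a(u)$. Write
$\theta|_{L_i}=df_i$ and set $f=f_1-f_2$ on $L_1\cap L_2$. Then
\begin{equation}\label{eq:area}
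\int u^*\omega=a(u)+f(y)-f(x).
\end{equation}

\begin{lemma}\label{lem:pos}
Every strip has $a(u)\geq0$, with equality if and only if it lies in $U$.
\end{lemma}

\begin{proof}
Choose a smooth $h\colon X\to[0,1]$ which is $0$ near the closure of
$U\setminus C$, is $1$ near the closure of $X\setminus U$, and is a
non-decreasing function of $r$ on $C$. The form $(1-h)\theta$ extends by zero
to $X$. Put
\[
\Omega=\omega-d\bigl((1-h)\theta\bigr)=h\,\omega+dh\wedge\theta .
\]
For admissible $J$ we have $\theta\circ J=dr$ and $dr\circ J=-\theta$ on $C$,
so that
\[
(dh\wedge\theta)(v,Jv)=h'(r)\bigl(dr(v)^2+\theta(v)^2\bigr)\geq0
\]
there, while $dh=0$ off $C$. Since $h=0$ on $L_1\cup L_2$, Stokes' theorem
gives
\[
a(u)=\int u^*\Omega\;\geq\;\int h(u)\,|\bd_su|^2\,ds\,dt\;\geq\;0 .
\]
If $a(u)=0$, then $du$ vanishes wherever $h(u)>0$. The function $h(u)^2$
therefore has zero differential everywhere. It vanishes on the boundary of the
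strip, hence identically, and so $u$ lies in $U$. Conversely, if $u$ lies in
$U$ then $a(u)=0$ by Stokes' theorem.
\end{proof}

\subsection{Disk potential and Oh's formula}

A strip of index one, taken up to translation, is called \emph{rigid}. It
carries the usual weight $w(u)\in\C^*$: its sign times the parallel transport
of $\rho_1,\rho_2$ along its boundary, written in fixed bases over the points
of $L_1\cap L_2$. We use the following standard result. It is due to Oh
\cite{Oh93,Oh95}; see \cite{FOOO,Sh} for signs and local systems.

\begin{theorem}[Oh's formula]\label{th:oh}
For generic $(J_t)$, all strips are regular, and only finitely many rigid
strips have area below any given bound. Fix $x,z\in L_1\cap L_2$ and $E\in\R$,
and sum over all $y$ and all pairs of rigid strips $u$ from $x$ to $y$ and $v$
from $y$ to $z$ whose areas add up to $E$. Then
\[
\sum w(u)\,w(v)=
\begin{cases}
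W(\bL_2)-W(\bL_1)&\text{if $x=z$ and $E=1$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

We recall why this holds for each area separately, and why $(J_t)$ may be taken
admissible. By regularity a non-constant strip has index at least $1$. By
monotonicity and orientability a disk or sphere bubble carries index at least
$2$. Hence rigid strips of bounded area cannot degenerate. Strips of index two
and area $E$ can only break into two rigid strips, or converge to a constant
strip with one bubble, and the latter forces $x=z$ and $E=1$. Spheres of Chern
number one sweep out a set of codimension at least one as $t$ varies, so
generically they miss $L_1\cap L_2$. The Maslov index two disks through $x$
contribute the two potentials, with opposite signs. The formula is the count of
ends of this one-dimensional moduli space.

The curves which have to be regular here are the strips, the Maslov index two
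disks, and the Chern number one spheres meeting $L_1\cup L_2$. These disks and
spheres have minimal area, so they are simple \cite{La}. All of these curves
enter the open set $U\setminus C$, where $J_t$ is unconstrained, so the usual
transversality argument \cite{FHS,Oh93} works among admissible structures.

\subsection{Proof of wall-crossing}

Fix a generic admissible $(J_t)$, and let $CF$ be the vector space with basis
$L_1\cap L_2$. For real $k\geq0$ define $\delta_k\colon CF\to CF$ by
\[
\delta_k(x)=\sum_y\ \sum_{\substack{u\text{ rigid from }x\text{ to }y\\a(u)=k}}
w(u)\,y .
\]
The sum is finite by \eqref{eq:area}. By Lemma~\ref{lem:pos}, every rigid strip
contributes to some $\delta_k$, and those contributing to $\delta_0$ are
exactly the ones in $U$. Thus $(CF,\delta_0)$ is the complex defining
$HF^*_U(\bL_1,\bL_2)$.

By \eqref{eq:area}, a pair of strips from $x$ to $z$ has total relative area
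$m$ precisely when its total area is $m+f(z)-f(x)$. For $x=z$ the two numbers
agree, so Theorem~\ref{th:oh} says that
\begin{equation}\label{eq:square}
\sum_{k+l=m}\delta_k\delta_l=
\begin{cases}
\bigl(W(\bL_2)-W(\bL_1)\bigr)\Id&\text{if }m=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $U$ is integral, $\delta_k=0$ for $0<k<1$. The case $m=1$ of
\eqref{eq:square} becomes
\[
\delta_0\delta_1+\delta_1\delta_0=\bigl(W(\bL_2)-W(\bL_1)\bigr)\Id .
\]
So multiplication by $W(\bL_2)-W(\bL_1)$ is null-homotopic on $(CF,\delta_0)$.
This complex has non-zero cohomology, hence $W(\bL_1)=W(\bL_2)$.
\end{proof}

\section{Divisor complements}\label{sec:div}

\subsection{From divisors to integrality}

We recall the terms used in Theorem~\ref{th:PT}. The Liouville form $\theta_D$
on $X\setminus D$ is a primitive of $\omega$ with linking number $1/d$ along
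each component of $D$: its integral over a shrinking positive meridian tends to
$-1/d$. The embedding $U\subset X\setminus D$ is Liouville if
$\theta_D|_U-\theta$ is exact. The natural trivialization of
$K_{X\setminus D}^{\otimes d}$ is dual to a section $\sigma$ of $K_X^{-d}$ which
cuts out $D$.

Represent $A\in H_2(X,U)$ by an oriented surface $(\Sigma,\bd\Sigma)\to(X,U)$
transverse to $D$. Removing small disks around the intersection points and
applying Stokes' theorem, we get
\begin{equation}\label{eq:int}
a(A)=\frac{D\cdot A}{d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:PT}]
By Theorem~\ref{th:main}, it suffices to show that $a(A)\in\Z$ for all
$A\in H_2(X,U)$. In case (1) this is immediate from \eqref{eq:int}.

In case (2), write $\bd A=\gamma_1+\gamma_2$ with $\gamma_i\in H_1(L_i)$. As
$\gamma_i$ is null-homologous in $X$, it is the boundary of some
$A_i\in H_2(X,L_i)$. The class $A-A_1-A_2\in H_2(X,U)$ has zero boundary, so it
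comes from some $B\in H_2(X)$. By exactness and monotonicity,
\[
a(A)=\omega(A_1)+\omega(A_2)+\omega(B)
=\tfrac12\mu(A_1)+\tfrac12\mu(A_2)+c_1(B).
\]
This is an integer because the $L_i$ are orientable.

In case (3), extend $\zeta^{-1}$ from $\bd\Sigma$ to a generic section $\xi$ of
the pullback of $K_X^{-1}$ to $\Sigma$. Along $\bd\Sigma$, the sections $\sigma$
and $\xi^d$ are homotopic through nowhere vanishing sections, so they have the
same algebraic number of zeros on $\Sigma$. That is,
$D\cdot A=d\cdot\#\xi^{-1}(0)$, and $a(A)\in\Z$ by \eqref{eq:int}.
\end{proof}

\subsection{The case $d=2$}

The following example satisfies every hypothesis of \cite[Theorem 1.1]{PT} with
$d=2$, but not its conclusion. It also shows that integrality cannot be removed
from Theorem~\ref{th:main}.

\begin{example}\label{ex:sphere}
Let $X=\C P^1$, with coordinate $z=x+iy$ and the round form of area $2$. The
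four points $D=\{z^4=-1\}$ represent $2c_1(X)$. The Liouville form on their
complement is
\[
\theta=\frac1{4\pi}(\varphi_x\,dy-\varphi_y\,dx),\qquad
\varphi=\log\frac{(1+|z|^2)^2}{|1+z^4|},
\]
which has linking number $1/2$ at each point. For large $c$, the four-holed
sphere $U=\{\varphi\leq c\}$ is a Liouville domain with $c_1(U)=0$. It contains
the monotone great circles $L_1=\R\cup\{\infty\}$ and $L_2=i\R\cup\{\infty\}$,
which meet transversally at $0$ and $\infty$.

Since $\varphi$ is even in $x$ and in $y$, the form $\theta$ restricts to zero
on both circles. They are therefore exact, and every strip in $U$ has zero area
and is constant. Hence $HF^*_U(\bL_1,\bL_2)\cong\C^2$ for \emph{all}
$\rho_1,\rho_2\in\C^*$. On the other hand, the two hemispheres bounded by $L_i$
give $W(\bL_i)=\rho_i+\rho_i^{-1}$ for the standard spin structure. The
potentials differ when $\rho_1=1$ and $\rho_2=2$.
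\end{example}

\begin{remark}
There is also an example with connected $D$. In $\C P^1\times\C P^1$, take the
domain $U\times U$ with rounded corners and the tori $L_i\times L_i$. Let $D$ be
a smooth curve of bidegree $(4,4)$ close to $\{(1+z^4)(1+w^4)=0\}$. Smoothing
does not change intersection numbers with classes relative to $U\times U$. By
\eqref{eq:int}, and since every loop bounds, $\theta_D$ and $\theta\oplus\theta$
then have the same periods on $U\times U$, so the embedding is Liouville. As
before, the Floer differential in the domain vanishes for all local systems,
while the potentials are non-constant \cite{CO}.
\end{remark}

The step of \cite{PT} which fails is in the proof of Lemma 2.13(2). It assumes
that the $\Z$-degree of a generator reduces modulo two to its intersection
sign. In Example~\ref{ex:sphere} the two generators have equal degrees and
opposite signs. They are joined by four rigid strips, each meeting $D$ once.
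Such strips account for the whole discrepancy.

\begin{proposition}\label{prop:two}
In the setting of Theorem~\ref{th:PT}, let $d=2$ and assume none of
\textup{(1)--(3)}. The count $\delta_{1/2}$ of rigid strips with $D\cdot u=1$
induces an endomorphism $Q$ of $HF^*_U(\bL_1,\bL_2)$ satisfying
\[
Q^2=\bigl(W(\bL_2)-W(\bL_1)\bigr)\Id .
\]
Thus, when $HF^*_U(\bL_1,\bL_2)\neq0$, the potentials agree if and only if
$Q^2=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:int}, $\delta_k=0$ unless $k\in\frac12\Z$. Equation
\eqref{eq:square} with $m=\frac12$ says that $\delta_{1/2}$ anticommutes with
$\delta_0$, so it descends to cohomology. With $m=1$ it says that
\[
\delta_{1/2}^2+\delta_0\delta_1+\delta_1\delta_0
=\bigl(W(\bL_2)-W(\bL_1)\bigr)\Id. \qedhere
\]
\end{proof}

\end{document}
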